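# Causality of Lovelock Plasmas at All Momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the quasinormal spectrum of a Lovelock black brane is causal, in the sense that $\mathrm{Im}\,\omega\le|\mathrm{Im}\,k|$ for every mode at every complex momentum. In any dimension and at any order in the curvature, this holds if and only if two explicit squared graviton speeds lie between zero and one outside the horizon. Earlier analyses showed such conditions to be necessary. We prove that they are sufficient. For five-dimensional Gauss-Bonnet gravity the exact window is $-1/8\le\lambda_{\rm GB}\le9/100$. We then show that every causal Lovelock plasma in $d$ spacetime dimensions has $\eta/s>1/(8\pi\sqrt d)$, and that both the power and the coefficient are optimal at large $d$.

## 1 Introduction

Small disturbances of a relativistic plasma are superpositions of modes $e^{-i\omega t+ikx}$. Hydrodynamics describes the few modes whose frequency vanishes with $k$, but causality constrains the whole spectrum. Retarded correlators vanish outside the light cone, so their poles must obey [1]

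$$\mathrm{Im}\,\omega\le|\mathrm{Im}\,k|\qquad\text{for all complex }k. \tag{1.1}$$

This condition also expresses stability of the plasma in every inertial frame [2]. We call a spectrum *causal* if all its modes satisfy (1.1). In holography the poles are the quasinormal frequencies of a black brane [3], and (1.1) becomes a question about differential equations.

Gauss-Bonnet (GB) gravity in five dimensions is the standard testing ground. Extending [4], Buchel and Myers [5] showed that superluminal modes appear at large real momentum unless

$$-\tfrac{7}{36}\le\lambda_{\rm GB}\le\tfrac{9}{100}. \tag{1.2}$$

This range coincides with the conformal collider bounds [6]. Short-wavelength instabilities also occur for $|\lambda_{\rm GB}|>1/8$ [4, 5]. The analysis was carried over to higher dimensions and to general Lovelock gravity in [7, 8, 9]. Most recently, Buchel, Hoult and Kovtun [10] constructed modes at imaginary $k$ which violate (1.1) when (1.2) fails.

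These results exclude theories by exhibiting a bad mode. They do not show that the remaining theories satisfy (1.1), since a violation could occur anywhere in the complex momentum plane. The difficulty lies in the sound channel, whose master potential is not positive and has momentum-dependent singularities. Even for Einstein gravity at real $k$, the stability analysis of [11] left this channel undecided for AdS black branes in five or more dimensions.

In this paper we settle the question for Lovelock gravity with boundary dimension $d\ge4$. Let $c_2(r)$ and $c_0(r)$ be the local speeds of the helicity-two and helicity-zero gravitons, given in (2.4). For any regular black brane, as defined in section 2, we prove that

$$\text{the spectrum is causal}\iff 0\le c_2^2(r)\le1\ \text{ and }\ 0\le c_0^2(r)\le1\ \text{ for all }r. \tag{1.3}$$

We then apply this criterion to the shear viscosity. Camanho, Edelstein and Paulos [8] minimized $\eta/s$ up to quartic order in the curvature. They argued that a positive minimum exists in each dimension and tends to zero as $d\to\infty$. We prove an explicit bound valid at every order, and find the exact asymptotics of the infimum over causal theories:

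$$\frac\eta s\ge\frac1{8\pi}\sqrt{\frac{d-2}{d(d-3)}}\,,\qquad \inf\frac\eta s=\frac{1+o(1)}{8\pi\sqrt d}\quad(d\to\infty). \tag{1.4}$$

Our statements concern linear response about the black brane. They are compatible with the shock-wave argument of [12], which probes other backgrounds and requires new higher-spin states at any nonzero GB coupling.

## 2 Fluctuations of Lovelock black branes

Set $n=d-1$. With the AdS radius and the horizon radius equal to one, the black brane is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\vec x^{\,2},\qquad f=r^2F(r),\qquad \Upsilon(F)=r^{-d}. \tag{2.1}$$

Here $\Upsilon$ is a polynomial of degree at most $d/2$, with $\Upsilon(0)=1$ and $\Upsilon(1)=0$. Its coefficients are the Lovelock couplings, and are otherwise arbitrary [8, 9]. Define

$$G=r^{n-1}\frac{\Upsilon'(F)}{\Upsilon'(0)},\qquad \theta=r\partial_r,\qquad g=\theta F,\qquad h=\frac{\theta G}{G},\qquad w=r^2G'. \tag{2.2}$$

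We call the brane *regular* if $\Upsilon'<0$ on $[0,1]$ and $G'>0$ for $r\ge1$. These are the usual conditions for a nondegenerate AdS vacuum, no naked singularity and no ghost [9]. We assume them throughout.

The functions $F,g,h$ are then analytic in $r^{-d}$ near the boundary, where $F\to1$ and $h\to n-1$. Differentiating (2.1) gives

$$r^2gG=\text{const}>0,\qquad\text{so that}\qquad \theta g=-(2+h)\,g. \tag{2.3}$$

The local speeds in the scalar, shear and sound channels (helicity 2, 1 and 0) are [7, 8]

$$c_2^2=\frac{F}{n-2}\Big(h-1+\frac{\theta h}{h}\Big),\qquad c_1^2=\frac{Fh}{n-1},\qquad c_0^2=\frac Fn\Big(h+1-\frac{\theta h}{h}\Big). \tag{2.4}$$

All three tend to one at the boundary. Since $2(n-1)c_1^2=(n-2)c_2^2+nc_0^2$, the shear speed squared lies between the other two.

We need two further functions,

$$\beta=F+\frac g2,\qquad b=\frac{\beta+Fh}{n}.$$

From (2.3) and (2.4),

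$$\theta\beta=-\tfrac12hg,\qquad \theta b=h\,(b-c_0^2). \tag{2.5}$$

The first relation shows that $\beta$ decreases to one. The second reads $(b/G)'=-c_0^2G'/G^2$, and integrates to

$$b(r)=G(r)\int_r^\infty c_0^2\,\frac{G'}{G^2}\,dr'. \tag{2.6}$$

Thus $b(r)$ is a weighted average of $c_0^2$ over the region outside $r$. In particular

$$\frac1n\le\frac\beta n\le b\le\sup c_0^2. \tag{2.7}$$

Now put

$$\sigma_i=k^2c_i^2-\omega^2,\qquad N=k^2\beta-n\omega^2,\qquad \delta=k^2b-\omega^2,\qquad R=N/\delta.$$

In appendix A we reduce the linearized equations of Takahashi and Soda [13] to the common form

$$(W_if Z_i')'=\frac{W_i\,\sigma_i}{f}\,Z_i,\qquad W_2=w,\quad W_1=\frac w{\sigma_1},\quad W_0=wR^2. \tag{2.8}$$

Here $Z_2$, $Z_1$ and $NZ_0$ are the gauge-invariant variables of [3]. As a check, $Z_0$ is constant at leading order in the hydrodynamic limit, and $N$ is indeed proportional to the leading sound wavefunction found in [5].

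Let $\xi=-i\omega$, and suppose that $\mathrm{Re}\,\xi>0$ and that $\sigma_1,N,\delta$ do not vanish on $[1,\infty]$. The exponents of (2.8) are $\pm\xi/f'(1)$ at the horizon, and $0$ and $d$ in the variable $1/r$ at the boundary. A quasinormal mode is ingoing at the horizon and has vanishing boundary value, so

$$Z_i\sim(r-1)^{\xi/f'(1)}\quad(r\to1),\qquad Z_i=O(r^{-d})\quad(r\to\infty). \tag{2.9}$$

Hence $W_if\bar Z_iZ_i'$ vanishes at both ends, and the integrals over $(1,\infty)$ used below converge.

## 3 Causality of full Lovelock theory

We prove the following statement, which contains (1.3).

**Theorem 1.** *Consider a regular Lovelock black brane.*

*(a) Suppose $c_2^2,c_0^2\ge0$ everywhere, and let $v=\sup_r\max(c_2,c_0)\ge1$. Then every quasinormal mode, at every complex $k$, obeys $\mathrm{Im}\,\omega\le v|\mathrm{Im}\,k|$. If $v>1$, this is false for any smaller constant.*

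*(b) If $c_2^2$ or $c_0^2$ is negative somewhere, there is a growing mode at real $k$.*

To prove the bound in (a), we must exclude modes from the region

$$\mathcal T=\{(\omega,k):\ E>0\},\qquad E\equiv\mathrm{Im}\,\omega-v|\mathrm{Im}\,k|.$$

For $0\le c\le v$ we have

$$c^2k^2-\omega^2=(\xi+ick)(\xi-ick),\qquad \mathrm{Re}(\xi\pm ick)\ge E. \tag{3.1}$$

By (2.7), none of $\sigma_i,N,\delta$ vanishes in $\mathcal T$. Equation (2.8) therefore has no singular points there apart from the horizon and the boundary.

### 3.1 Causality in the scalar and shear channels

In $\mathcal T$ the quantity

$$\frac{\sigma_i}{\xi}=2\left(\frac1{\xi+ic_ik}+\frac1{\xi-ic_ik}\right)^{-1}$$

has positive real part, by (3.1). Multiplying (2.8) by $\bar Z_i$ and integrating gives

$$\int w\left(\frac{f|Z_2'|^2}{\xi}+\frac{\sigma_2}{\xi}\frac{|Z_2|^2}{f}\right)dr=0,\qquad \int w\left(\frac{\xi}{\sigma_1}f|Z_1'|^2+\xi\frac{|Z_1|^2}{f}\right)dr=0.$$

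Every coefficient has positive real part, so $Z_2=Z_1=0$.

### 3.2 Causality in the sound channel

The same argument fails for $Z_0$, because the phase of $R^2$ is not confined to a half-plane. We first treat real momenta, then bound the size of any violation, and finally apply a maximum principle. The guiding idea, that stability together with a finite signal speed should imply (1.1), comes from [2].

**Real momenta.** At $k=0$ the equation is that of the scalar channel. For real $k\neq0$, appendix A shows that a mode in $\mathcal T$ has real $\omega^2$, so $\omega$ is purely imaginary. Then $R$ is real and $\sigma_0>0$. The identity

$$\int wR^2\left(f|Z_0'|^2+\sigma_0|Z_0|^2/f\right)dr=0$$

forces $Z_0=0$. There are thus no modes in $\mathcal T$ with real $k$.

**An a priori bound.** Suppose that there is a mode in $\mathcal T$, and write its equation as

$$(wfZ_0')'+2wf\frac{R'}{R}Z_0'=\frac{w\sigma_0}{f}Z_0.$$

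Normalize $\int w|Z_0|^2/f\,dr=1$, and define

$$p^2=\int wf|Z_0'|^2dr>0,\qquad \bar c^{\,2}=\int \frac{w\,c_0^2|Z_0|^2}{f}dr\in[0,v^2],\qquad \Lambda=\sup_r\left|\frac{fR'}{R}\right|.$$

Multiplying by $\bar Z_0$, integrating and using the Cauchy-Schwarz inequality, we find

$$|p^2+\mu^2|\le2\Lambda p,\qquad \mu^2\equiv z_+z_-,\qquad z_\pm=\xi\pm i\bar ck.$$

Choose the root with $\mathrm{Re}\,\mu\ge0$. Then

$$|p^2+\mu^2|^2=(p^2-|\mu|^2)^2+4p^2(\mathrm{Re}\,\mu)^2,$$

$$(\mathrm{Re}\,\mu)^2=\tfrac12\big(|z_+z_-|+\mathrm{Re}\,(z_+z_-)\big)\ge\mathrm{Re}\,z_+\,\mathrm{Re}\,z_-\ge E^2.$$

It follows that $E\le\Lambda$.

To estimate $\Lambda$, note that

$$\frac{fR'}{R}=k^2\left(\frac{f\beta'}{N}-\frac{fb'}{\delta}\right).$$

The functions $f\beta'$ and $fb'$ are bounded on $[1,\infty)$. In (3.1), each factor has modulus at least $E$, and the larger one has modulus at least $\max(|\omega|,c|k|)$. By (2.7), this applies to $N/n$ and to $\delta$ with $c\ge n^{-1/2}$. Hence every mode in $\mathcal T$ satisfies

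$$E^2\max(|\omega|,|k|)\le C|k|^2, \tag{3.2}$$

where $C$ depends only on the background. In particular, $E\le\sqrt{C|k|}$.

**The maximum principle.** Each of the two solutions in (2.9) is the Frobenius solution whose exponent has the larger real part, and so is holomorphic in $(\omega,k)\in\mathcal T$. The modes form the zero set $\Gamma\subset\mathcal T$ of their Wronskian.

Assume that $\Gamma$ contains a point $(\omega_0,k_0)$. Since $k_0$ is not real and the equation is even in $k$, we may take $\mathrm{Im}\,k_0>0$. On $\mathrm{Im}\,k\ge0$ define

$$\Phi=\mathrm{Im}\,\omega-v\,\mathrm{Im}\,k-\epsilon\,\mathrm{Re}\,(-ik)^{3/4},$$

with $\epsilon>0$ so small that $\Phi_0\equiv\Phi(\omega_0,k_0)>0$. Let

$$\mathcal K=\{(\omega,k)\in\Gamma:\ \mathrm{Im}\,k\ge0,\ \Phi\ge\Phi_0\}.$$

On $\mathcal K$,

$$\Phi_0+\epsilon\cos(3\pi/8)\,|k|^{3/4}\le E\le\sqrt{C|k|}.$$

This bounds $|k|$ and keeps $E$ away from zero. Equation (3.2) then bounds $|\omega|$. So $\mathcal K$ is compact, and it contains no point with real $k$.

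Let $\mathcal M\subset\mathcal K$ be the compact set on which $\Phi$ is maximal. By the Weierstrass-Puiseux theorem, each point of $\Gamma$ is the centre of a small nonconstant holomorphic disc in $\Gamma$. On such a disc centred in $\mathcal M$, the function $\Phi$ is harmonic and has an interior maximum. It is therefore constant, and the disc lies in $\mathcal M$.

Now take a point of $\mathcal M$ at which $|\omega|^2+|k|^2$ is largest. This function has no local maximum on a nonconstant holomorphic disc, which is a contradiction. Hence $\Gamma$ is empty, and the bound in (a) is proved.

### 3.3 Violations of causality

The converse statements go back to the WKB analyses of [4, 5, 8, 10]. We give a short proof for general couplings. Let $i=2$ or $0$, and consider a ray parametrized by $\kappa>0$.

* If $\sup c_i^2>1$, take $(\omega,k)=(iu\kappa,i\kappa)$ with $u$ slightly below $\sup c_i$. For $i=0$, (2.6) and $c_0(\infty)=1$ give $\sup b<\sup c_0^2$, so we can arrange $u^2>\sup b$.
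* If $\inf c_i^2<0$, take $(\omega,k)=(iu\kappa,\kappa)$ with $0<u^2<-\inf c_i^2$.

In both cases $W_i$ is positive, nonsingular and independent of $\kappa$. Also $\sigma_i/\kappa^2$ is real, independent of $\kappa$, and negative on some interval.

Write the ingoing solution as $F^{\xi/f'(1)}\chi_\kappa(r)$ with $\chi_\kappa(1)=1$. The function $\chi_\kappa(r)$ is jointly continuous for $r\in[1,\infty]$ and $\kappa\ge0$, and $\chi_0\equiv1$. For large $\kappa$, Sturm comparison gives it a zero in the interval where $\sigma_i<0$.

At the smallest $\kappa$ for which there is a zero in $[1,\infty]$, we have $\chi_\kappa\ge0$. A zero at finite $r$ would then be a double zero, which is impossible. Hence $\chi_\kappa(\infty)=0$, and we have a quasinormal mode on the ray. This completes the proof of Theorem 1.

### 3.4 The Gauss-Bonnet window

Let $d=4$, $\gamma=\sqrt{1-4\lambda_{\rm GB}}>0$ and $x=\sqrt{\gamma^2+(1-\gamma^2)r^{-4}}$. Then

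$$F=\frac{1-x}{1-\gamma},\qquad G=r^2x,\qquad h=\frac{2\gamma^2}{x^2},\qquad c_2^2=F(3-h),\qquad c_0^2=F(h-1).$$

The brane is regular, and $h$ runs monotonically from $2\gamma^2$ to $2$. Both squared speeds are therefore non-negative exactly when $|\lambda_{\rm GB}|\le1/8$. At $\lambda_{\rm GB}=0$ both equal $1-r^{-4}$. Otherwise set $e=|x/\gamma-1|$, so that $F=1-me$ with $m=\gamma/|1-\gamma|$.

For $\lambda_{\rm GB}>0$ we have $h=2/(1+e)^2$. Then $c_0^2\le F\le1$ and

$$c_2^2\le(1-me)(1+4e),$$

with equality to first order in $e$. So $c_2^2\le1$ everywhere if and only if $m\ge4$, that is, $\lambda_{\rm GB}\le9/100$.

For $-1/8\le\lambda_{\rm GB}<0$ we have $h=2/(1-e)^2$ and $m>4$. Then $c_2^2\le F\le1$ and

$$c_0^2\le\frac{(1-4e)(1+2e)}{(1-e)^2}\le1.$$

By Theorem 1, the GB spectrum is causal if and only if

$$-\frac18\le\lambda_{\rm GB}\le\frac9{100}. \tag{3.3}$$

## 4 Viscosity of causal Lovelock plasmas

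Let a subscript $+$ denote the value at the horizon. The known Lovelock viscosity [14, 8] is

$$\frac\eta s=\frac1{4\pi}\left(1-\frac{d}{d-2}\frac{\Upsilon''(0)}{\Upsilon'(0)^2}\right)=\frac1{4\pi}\frac{h_+}{n-1}. \tag{4.1}$$

We bound $h_+$ by playing stability in the sound channel against causality in the scalar channel.

The condition $c_0^2\ge0$ says that $\theta h\le h(1+h)$. With (2.3), it gives

$$\theta\left(F+\frac{g}{2(1+h)}\right)=\frac{g}{2(1+h)}\left(h-\frac{\theta h}{1+h}\right)\ge0,$$

$$\theta\ln\frac{gh^2}{1+h}=(2+h)\left(\frac{\theta h}{h(1+h)}-1\right)\le0.$$

The first quantity tends to one at the boundary, so $g_+\le2(1+h_+)$. The second inequality then yields

$$\frac{gh^2}{1+h}\le2h_+^2\qquad\text{for all }r. \tag{4.2}$$

For the scalar channel, (2.4) reads $rG''=(n-2)G'c_2^2/F$. Since $G\propto r^{n-1}(1+O(r^{-d}))$, the combination $(n-1)G-rG'$ vanishes at infinity. Using $c_2^2\le1$ and the monotonicity of $F$, we obtain

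$$G\,(n-1-h)=(n-2)\int_r^\infty G'\left(\frac{c_2^2}{F}-1\right)dr'\le\frac{n-2}{F(r)}\int_r^\infty G'(1-F)\,dr'.$$

By (2.3), $GF'\propto r^{-3}$, so integration by parts evaluates the last integral as $G\,(g/2-1+F)$. Rearranging,

$$\tfrac12(n-2)\,g\ge n-2-F(h-1)\ge n-1-h\qquad\text{wherever }h\ge1. \tag{4.3}$$

If $h_+\ge(n-1)/2$, then $\eta/s\ge1/(8\pi)$ and the bound in (1.4) holds. Otherwise there is a radius at which $h=(n-1)/2\ge1$. There (4.3) gives $g\ge(n-1)/(n-2)$, and (4.2) becomes

$$h_+^2\ge\frac{(n-1)^3}{4(n+1)(n-2)}.$$

Inserting this in (4.1) gives the bound in (1.4).

For every small $\epsilon>0$ and all sufficiently large $d$, appendix B constructs a Lovelock polynomial which satisfies (1.3) and has $\eta/s=(1+O(\epsilon))/(8\pi\sqrt d)$. By Theorem 1 its spectrum is causal. We have therefore proved:

**Theorem 2.** *Every regular Lovelock black brane with a causal spectrum obeys the inequality in (1.4). The infimum of $\eta/s$ over such branes is asymptotic to $1/(8\pi\sqrt d)$.*

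## 5 Conclusion

For five-dimensional GB gravity, the constraints now stand as follows.

| Requirement | Range of $\lambda_{\rm GB}$ |
|---|---|
| Causal second-order hydrodynamics [5] | $[-0.711,\ 0.113]$ |
| No superluminal modes at large real $k$ [5] | $[-7/36,\ 9/100]$ |
| All modes obey (1.1), necessary and sufficient | $[-1/8,\ 9/100]$ |

In terms of the central charges, $(c-a)/c=2(1/\gamma-1)$ [5], and the last range is

$$2\sqrt{2/3}-2\le\frac{c-a}{c}\le\frac12.$$

Its endpoints were known as necessary conditions. What is new is that no mode, in any channel, at any complex momentum or in any inertial frame, can narrow the range further. The same is true of (1.3) in every Lovelock theory, including Einstein gravity. In particular, the obstruction found in [12] never appears as a violation of (1.1) on a planar brane satisfying (1.3).

Two limitations remain. We have not considered nonlinear perturbations. Also, (1.4) is optimal only asymptotically. At $d=4$, for example, (3.3) gives the exact minimum $4\pi\eta/s=16/25$, the value proposed in [4], whereas (1.4) gives $1/\sqrt8$.

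## A Derivation of (2.8)

We start from the equations of [13], whose function $T$ is our $G$, with a flat horizon and harmonic eigenvalue $k^2\ne0$.

**Scalar and shear channels.** Equation (4.5) of [13] is already (2.8) for $Z_2$. In the shear channel, put $\chi=fG'\,\delta g_{ry}$. Equations (5.5) and (5.6) of [13] give

$$\left(\frac{f\chi'}{w}\right)'=\frac{\sigma_1\chi}{wf},\qquad Z_1\equiv\frac{f\chi'}{w}\propto\frac{\delta g_{ty}}{r^2}.$$

Eliminating $\chi$ gives (2.8) for $Z_1$.

**Sound channel.** In the Zerilli gauge,

$$\delta g_{tt}=f\bar H,\qquad \delta g_{tr}=\frac rf\,\partial_tU,\qquad \delta g_{rr}=\frac Hf,\qquad \delta g_{ij}=r^2K\delta_{ij},$$

where $U=\phi+K$ and $\phi$ is the master field of [13]. Define

$$A=2k^2+nr^2g,\qquad X=\frac{k^2\phi+AK/2}{nf}=\frac{k^2U}{nf}+\frac{gK}{2F}.$$

Equations (6.8), (6.10), (6.12), (6.6) and (6.14) of [13] become, in that order,

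$$\bar H=H+\frac{rG''}{G'}K,\qquad \theta K=H+X,\qquad \theta\phi=-h\phi-X, \tag{A.1}$$

$$\theta\bar H=\bar H+hX-\frac\beta F(H+\bar H)-\frac{\omega^2U}{fF},\qquad \frac A2\bar H-k^2hK+nr^2\beta X-\frac{n\omega^2\phi}{F}=0. \tag{A.2}$$

The gauge-invariant variable of [3] is $Z=F\bar H+\beta K$ in this gauge. Using (2.5) and $n\delta=N+k^2Fh$, equations (A.1) and (A.2) give

$$\theta Z=\frac{gZ}{2F}+\frac{\delta\,U}{f},\qquad \theta U+hU=\frac{Z+n(c_0^2-b)K}{F},\qquad n\delta K=\frac A2Z+NU. \tag{A.3}$$

Now set $Z=NZ_0$ and $V=U+\frac n2r^2gZ_0$. The first and third equations of (A.3) become

$$\theta Z_0=\frac{V}{fR},\qquad nK=R\,(V+k^2Z_0).$$

Since $\theta(r^2g)=-hr^2g$, the second becomes

$$\theta V+hV=\frac{R\sigma_0}{F}Z_0+\left[\frac{(c_0^2-b)R}{F}+\frac{ng}{2FR}\right]V.$$

Substitute $R=n-k^2Fh/\delta$ in the first term of the bracket, and $n/R=1+k^2Fh/N$ in the second. By (2.5), the bracket equals

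$$\frac{n(c_0^2-b)}{F}+\frac g{2F}-\frac{\theta R}{R}=h+1-\frac{\theta w}{w}-\frac{\theta R}{R}.$$

Hence $\theta(wRV/r)=wR^2\sigma_0Z_0/(rF)$. With $V=rfRZ_0'$, this is (2.8).

No solutions are lost or added when $N$ and $\delta$ are nonzero. By (A.3), $Z=0$ implies $U=K=\phi=0$. So $\phi\mapsto Z_0$ is an injective map between two-dimensional solution spaces, and is therefore bijective. Its inverse involves no division by $A$, so the reconstructed metric is also regular at a radius where $A=0$.

**Reality of $\omega^2$.** For real $k\ne0$ we have $A>0$. The master equation (6.15) of [13] has the form

$$\left(\frac{wf\phi'}{A^2}\right)'=\frac{w\,(Q-\omega^2)}{A^2f}\,\phi,$$

with $Q$ real and independent of $\omega$. Multiply by $\bar\phi$, take the imaginary part and use (A.1). This gives

$$\mathrm{Im}(\omega^2)\int\frac{w|\phi|^2}{A^2f}\,dr=\left[\frac{w\,\mathrm{Im}(\bar\phi K)}{2nrA}\right]_1^\infty.$$

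For a mode in $\mathcal T$, equations (2.9) and (A.3) show that $\phi$ and $K$ vanish as a positive power of $r-1$ at the horizon, and are $O(r^{2-d})$ at the boundary. Since $w/r=O(r^{d-2})$, the right side vanishes. The integral is finite and positive, so $\omega^2$ is real.

## B Theories approaching (1.4)

We first construct a smooth $\Upsilon$ which obeys (1.3) with a margin, and then approximate it by a polynomial of the permitted degree. Fix a small $\epsilon>0$. Constants may depend on $\epsilon$ but not on $d$.

**A smooth profile.** Let $\langle\cdot\rangle$ denote an average over $a$ with a smooth probability density, of mean $1/2$ and supported in $|a-1/2|\le\epsilon$. For $p\ge0$ define

$$q(p)=(1-\epsilon^2)\left[p-p^2+\big\langle\max(p-a,0)^2\big\rangle\right]+2\epsilon-\frac4{p+2/\epsilon},$$

and put $u=q/p$ and $m=u-q'=-p\,du/dp$. The square bracket has derivative $2\langle\max(a-p,0)\rangle$, so it is nondecreasing and concave. Thus $q$ is concave, with $q(0)=0$ and $q'(0)=1$. Direct differentiation gives

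$$q'\ge\frac4{(p+2/\epsilon)^2},\qquad 0\le m\le u\le1,\qquad u+m\le1-\epsilon^2\left(\frac{\epsilon p}{2+\epsilon p}\right)^2. \tag{B.1}$$

For $p\ge1$ we have $q=q_\infty-4/(p+2/\epsilon)$, with $q_\infty=\frac14+O(\epsilon)$. Near zero, $m/u=(1-\epsilon^2+\epsilon^3/2)\,p+O(p^2)$. Hence $m/u\le p$ on some interval $[0,p_0]$.

Let $M=(1-\epsilon)d/2$, $y=1-F$ and $z=My$. Define $p(z)$ and $\Upsilon$ by

$$\frac{dp}{dz}=u(p),\qquad p(0)=0,\qquad \frac{\Upsilon}{\partial_z\Upsilon}=p,\qquad \Upsilon\big|_{z=M}=1.$$

Then $p\le z$, and $\Upsilon\propto zY(z)$ with $Y$ smooth, positive and independent of $d$. From (2.1), $\theta z=-d\,p$. In the following formulas $d$ always denotes the dimension. Equations (2.2) and (2.4) give

$$h=ud-2,\qquad \nu\equiv\frac{\theta h}{hd}=m+\frac{2m}{ud-2},$$

$$\frac{c_0^2}{F}=\frac{(u-\nu)d-1}{d-1},\qquad \frac{c_2^2}{F}=\frac{(u+\nu)d-3}{d-3}.$$

Since $z=\int_0^p p'\,dp'/q(p')$, the horizon values satisfy

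$$p_+\sim\sqrt{2q_\infty M},\qquad u_+\sim\sqrt{\frac{q_\infty}{(1-\epsilon)d}}.$$

By (4.1), $4\pi\eta/s=(1+O(\epsilon))/(2\sqrt d)$ for large $d$. Moreover $ud\ge u_+d\to\infty$.

We now check the speeds for large $d$. We have $(p_++2/\epsilon)^2\le d/2$, so (B.1) gives

$$u-\nu=q'-\frac{2m}{ud-2}\ge\frac8d-\frac3d.$$

Hence $c_0^2/F\ge1/d$. The bounds $c_2^2/F\ge1/d$ and $c_0^2\le F$ follow from $\nu\ge0$, $ud\to\infty$ and $u\le1$.

For $p\ge p_0$, (B.1) gives $u+\nu<1$, so $c_2^2\le F$. For $p\le p_0$,

$$u+\nu-1\le\frac{2m}{ud-2}\le(2+o(1))\frac zd=(1-\epsilon+o(1))\,y.$$

Altogether, for $i=0,2$,

$$h\ge1,\qquad c_i^2/F\ge1/d,\qquad c_i^2\le1-\epsilon y/2. \tag{B.2}$$

**Polynomial approximation.** The functions $h$ and $c_i^2/F$ are rational in $z$ and the first three derivatives of $\ln Y$. Their denominators involve only $z/p\ge1$ and $h\ge1$. Also $c_i^2/F=1$ at $z=0$ for every $Y$.

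It therefore suffices to find a polynomial $\tilde Y$ such that $\ln(\tilde Y/Y)$ and its first four derivatives are smaller on $[0,M]$ than any fixed power of $1/d$. The resulting change in $c_i^2/F$ is then at most $y$ times an arbitrarily high power of $1/d$. The margins in (B.2) absorb this change, the brane stays regular, and $\eta/s$ is unchanged at leading order.

Put $z=t^2$ and $\alpha=\sqrt{2/q_\infty}$. The form of $q$ at large $p$ gives

$$p=\sqrt{2q_\infty}\,t+O(1),\qquad \ln Y=\alpha t+O(\ln t).$$

So $J(t)=Y(t^2)/\cosh\alpha t$ is smooth, even and positive, and $J^{\pm1}=O(|t|^B)$ for some $B$. Every derivative of $\ln J$ is bounded. This follows by repeatedly differentiating $\partial_t\ln\Upsilon=2t/p$ with the help of $\partial_tp=2tq/p$. Every derivative of $J$ is therefore $O(|t|^B)$, with the same $B$.

Let $L=\lfloor d/5\rfloor$. Jackson's theorem on simultaneous approximation [15] states that a $C^j$ function on $[-1,1]$ has polynomial approximants of degree $L$ whose $l$-th derivatives have error at most $C_jL^{l-j}$ times its $C^j$ norm. Rescale to $|t|\le\sqrt M$ and symmetrize. We obtain an even polynomial of degree at most $2L$ which approximates $J$ and its first eight derivatives with error $O(d^{B'-j/2})$. Here $j$ is arbitrary and $B'$ is independent of $j$. For even functions, eight derivatives in $t$ control four in $z$.

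The Taylor polynomial of $\cosh(\alpha\sqrt z)$ of degree $L$ approximates it on $[0,M]$, together with four derivatives, with error $(C/d)^{L-4}$. The product of the two polynomials is the required $\tilde Y$. Finally, $z\tilde Y$ has degree at most $2L+1\le d/2$ in $F$, so after normalization it defines a Lovelock theory.

## References

[1] M. P. Heller, A. Serantes, M. Spaliński and B. Withers, "Rigorous bounds on transport from causality," arXiv:2212.07434.

[2] L. Gavassino, "Bounds on transport from hydrodynamic stability," arXiv:2301.06651.

[3] P. K. Kovtun and A. O. Starinets, "Quasinormal modes and holography," arXiv:hep-th/0506184.

[4] M. Brigante, H. Liu, R. C. Myers, S. Shenker and S. Yaida, arXiv:0712.0805 and arXiv:0802.3318.

[5] A. Buchel and R. C. Myers, "Causality of holographic hydrodynamics," arXiv:0906.2922.

[6] D. M. Hofman and J. Maldacena, arXiv:0803.1467; D. M. Hofman, arXiv:0907.1625.

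[7] A. Buchel, J. Escobedo, R. C. Myers, M. F. Paulos, A. Sinha and M. Smolkin, arXiv:0911.4257; J. de Boer, M. Kulaxizi and A. Parnachev, arXiv:0912.1877; X. O. Camanho and J. D. Edelstein, arXiv:0912.1944.

[8] X. O. Camanho, J. D. Edelstein and M. F. Paulos, "Lovelock theories, holography and the fate of the viscosity bound," arXiv:1010.1682.

[9] T. Takahashi and J. Soda, "Pathologies in Lovelock AdS black branes and AdS/CFT," arXiv:1108.5041.

[10] A. Buchel, R. E. Hoult and P. Kovtun, "Instability of 5D Gauss-Bonnet black branes," arXiv:2606.19049.

[11] H. Kodama and A. Ishibashi, arXiv:hep-th/0308128.

[12] X. O. Camanho, J. D. Edelstein, J. Maldacena and A. Zhiboedov, "Causality constraints on corrections to the graviton three-point coupling," arXiv:1407.5597.

[13] T. Takahashi and J. Soda, "Master equations for gravitational perturbations of static Lovelock black holes in higher dimensions," arXiv:1008.1385.

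[14] F.-W. Shu, "The quantum viscosity bound in Lovelock gravity," arXiv:0910.0607.

[15] R. A. DeVore and G. G. Lorentz, *Constructive Approximation*, Springer, 1993.
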